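\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\VV}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\unr}{\mathrm{unr}}
\newcommand{\ddt}{\frac{d}{dt}\Big|_{t=0}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\AJ}{AJ}
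\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[A short proof of the Longo--Pati formula]{A short proof of the Longo--Pati formula for generalized Heegner cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Longo and Pati computed the weight derivative, along critical lines, of the two variable anticyclotomic $p$-adic $L$-function of a Coleman family in terms of generalized Heegner cycles on a Mumford curve. We give a simpler proof of their formula. Its two sides are built from two Hecke eigenfunctions on $\Q_{p^2}-\Q_p$, and computations in a small disc show that these functions have the same derivative. Their difference is then a classical automorphic form, which vanishes because the Steinberg representation has no vector fixed by the unramified non-split torus. This replaces the cup product formula and the reciprocity law on Mumford curves used in the original proof, as well as the comparison of semidefinite integrals with Coleman integrals.
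\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bertolini, Darmon and Prasanna \cite{BDP} attached algebraic cycles to isogenies between CM elliptic curves, and showed that the $p$-adic Abel--Jacobi images of these \emph{generalized Heegner cycles} compute values of an anticyclotomic $p$-adic $L$-function. Brooks \cite{Brooks} carried their theory over to Shimura curves with good reduction at $p$. When $p$ divides the discriminant, the Shimura curve is uniformized by the $p$-adic upper half plane $\HH_p$, and the cycles compute derivatives instead of values. For the $p$-adic $L$-function of a single modular form, this was proved by Iovita and Spie\ss\ \cite{IS} at the centre and by Masdeu \cite{Masdeu} at other critical integers.

One may also differentiate with respect to the weight. On the central line the answer is given by Heegner points in weight two (Bertolini--Darmon \cite{BD}), and by Heegner cycles in higher weight (Seveso \cite{Sev}). Longo and Pati \cite{LP} treated non-central critical lines by means of generalized Heegner cycles. The purpose of this paper is to give a simpler proof of their theorem.

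To state it, let $f$ be a newform of even weight $k_0\geq4$ and level $\Gamma_0(N)$, and let $K$ be an imaginary quadratic field. Assume that $N=pN^+N^-$ with pairwise coprime factors, where $p$ is prime and $N^-$ is square-free with an odd number of prime divisors. Assume also that the primes dividing $N^+$ split in $K$ and those dividing $pN^-$ are inert. The Coleman family through $f$ has a two variable anticyclotomic $p$-adic $L$-function, whose restriction to the line $s=k/2+j$ is denoted $\LL_p^{(j)}(k)$. Fix a false elliptic curve $A_0$ with CM by $\cO_K$. Each false isogeny $\varphi:A_0\to A$ gives a cycle $\Delta_\varphi$, whose Abel--Jacobi image can be evaluated on $f\otimes v$ for $v$ in a piece $V_0$ of the cohomology of a power of $A_0$. Write $\bar A$ for the conjugate of $A$, and $\omega_p=\pm1$ for the eigenvalue on $f$ of the Atkin--Lehner involution at $p$ of the Shimura curve. When $K$ has class number one the result reads as follows.

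\begin{theorem}[{\cite[Theorem 1.1]{LP}}]\label{thm:intro}
Let $j$ be a multiple of $p+1$ with $|j|<k_0/2$. Then $\LL_p^{(j)}(k_0)=0$, and
\[
\frac{d}{dk}\LL_p^{(j)}(k)\Big|_{k=k_0}
=c_\varphi\Bigl(\AJ_p(\Delta_\varphi)(f\otimes v_\varphi^{(j)})
+\omega_p\AJ_p(\Delta_{\bar\varphi})(f\otimes\bar v_\varphi^{(j)})\Bigr)
\]
for isogenies $\varphi:A_0\to A$ and $\bar\varphi:A_0\to\bar A$, explicit vectors $v_\varphi^{(j)},\bar v_\varphi^{(j)}\in V_0$, and an explicit constant $c_\varphi\neq0$.
\end{theorem}

We prove the general version \cite[Theorem 6.9]{LP}, which allows any class number and twists by class group characters; see Theorem \ref{thm:main}.

The proof in \cite{LP} identifies each side with values of a Coleman primitive of the vector valued differential $\omega_f$ attached to $f$. On the geometric side it uses a formula for the cup product in terms of harmonic cocycles and a reciprocity law for differentials of the third kind \cite[Theorem 10.2 and Corollary 10.7]{IS}. On the analytic side it uses Seveso's characterization of semidefinite integrals by Coleman integrals, for a branch of the logarithm depending on $f$ \cite[\S5.2]{Sev}. We know of no other proof. Related later work includes \cite{HM}, which extends the weight two formula to plectic points, and \cite{BH}, which computes heights of Heegner cycles by the methods of \cite{IS}.

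Our proof uses none of these three results. It consists of the following steps, in which $\ZZ=\Q_{p^2}-\Q_p$.
\begin{enumerate}
\item At most one locally analytic primitive of $\omega_f$ on $\ZZ$ is a Hecke eigenfunction with the eigenvalues of $f$ (Proposition \ref{prop:unique}).
\item The Abel--Jacobi map gives such a primitive $J_f$ (Sections \ref{sec:AJ} and \ref{sec:cycles}).
\item The weight derivative of the family gives such a primitive $I_f$ (Proposition \ref{prop:I}).
\end{enumerate}
Hence $I_f=J_f$, and the theorem follows by evaluating at a Heegner point and its conjugate. Thanks to (1), in (2) and (3) we only compare points in one small disc. We never integrate $\omega_f$ across an annulus, so neither its periods nor its $\LL$-invariant appear. From the foundations used in \cite{LP} we keep the description of the filtered Frobenius monodromy modules through which $\AJ_p$ is defined (\S\ref{sec:dR}), and the basic properties of the measures through which $\LL_p$ is defined (\S\ref{sec:measures}).

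The ingredients have precedents. Fixing constants of integration by an eigenvalue condition is Coleman's idea \cite{Col85}, with Frobenius in place of our Hecke operators. Hecke operators away from $p$ serve to define indefinite integrals in the theory of Stark--Heegner points \cite{Gr}, and logarithms on Shimura curves are treated as automorphic functions in \cite{LZZ}. The property of the Steinberg representation behind (1) is the easiest case of the Tunnell--Saito dichotomy \cite{Tun,Sai}. Abel--Jacobi maps are computed by residues in \cite{IS,BDP}, and the function $I_f$ and the calculation of its derivative come from \cite{BD,BDIS,Sev}. What we add is the uniqueness statement (1) and the resulting reduction to a disc.

\section{Shimura curves}\label{sec:curves}

We keep the hypotheses of the introduction, and put $n=k_0-2$ and $m=n/2$. The Fourier coefficients of $f$ are denoted $a_\ell$, and the ring of integers of $K_p=\Q_{p^2}$ is denoted $\cO$.

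\subsection{Uniformization}
Let $B$ be the definite quaternion algebra of discriminant $N^-$, embedded in $\M_2(\Q_p)$. Let $R\subset B$ be an Eichler $\Z[1/p]$-order of level $N^+$, let $\Gamma\subset R^\times$ be the group of elements of determinant $1$, and fix $w_p\in R^\times$ of determinant $p$. Let $X$ be the Shimura curve of discriminant $pN^-$ and level $N^+$, and $X_M$ its cover of full level $M$, where $M\ge3$ is prime to $N$. Over $\hat\Q_p^\unr$, the Cerednik--Drinfeld theorem identifies $X$ with $\Gamma\backslash\HH_p$, and each component of $X_M$ with $\Gamma_M\backslash\HH_p$ for a torsion-free subgroup $\Gamma_M\subset\Gamma$ of finite index \cite[\S5]{IS}.

Put $\ZZ=\HH_p(K_p)=K_p-\Q_p$. For $z\in\ZZ$ the linear form
\[\lambda_z(x,y)=x-zy\]
is a $\Q_p$-linear isomorphism $\Q_p^2\to K_p$. If $g=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)\in\GL_2(\Q_p)$ acts on column vectors, then
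\begin{equation}\label{eq:lambda}
\lambda_{gz}\circ g=\frac{\det g}{cz+d}\,\lambda_z .
\end{equation}

\subsection{Modular forms}
Let $\mathcal P$ be the space of homogeneous polynomials of degree $n$ in $x,y$ over $\C_p$, and let $V$ be its dual. The group $\GL_2(\Q_p)$ acts on them, with trivial central character, by
\[Q|g=\det(g)^{-m}\,Q\circ g,\qquad (gv)(Q)=v(Q|g).\]
It preserves a non-degenerate symmetric pairing $\langle\,,\rangle$ on $V$. For $Q\in\mathcal P$ define $Q^\vee\in V$ by $\langle v,Q^\vee\rangle=v(Q)$. The group acts on $V$-valued functions by $(gF)(z)=g\cdot F(g^{-1}z)$, and likewise on $V$-valued differentials.

For a prime $\ell\nmid N$, write $\{\delta\in R:\det\delta=\ell\}=\coprod_{i=0}^\ell\delta_i\Gamma$.

\begin{definition}
A $V$-valued function $F$ on $\ZZ$, or differential on $\HH_p$, is \emph{of type $f$} if
\[
\gamma F=\omega_p^{\ord_p\det\gamma}F\quad\text{for all }\gamma\in R^\times,
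\qquad
\ell^m\sum_i\delta_iF=a_\ell F\quad\text{for all }\ell\nmid N .
\]
\end{definition}

By the Jacquet--Langlands correspondence we regard $f$ as a rigid analytic modular form of weight $k_0$ for $\Gamma$. The $V$-valued differential
\[\omega_f:Q\longmapsto f(z)Q(z,1)\,dz\]
is then of type $f$, and $a_p=\omega_p\,p^m$.

\subsection{Uniqueness of primitives}
For a holomorphic $V$-valued differential $\omega$ on $\HH_p$, let $\int_z\omega$ be the primitive near $z$ which vanishes at $z$, obtained by integrating the Taylor series. Write $\int_z^{z'}\omega$ for its value at $z'$. We call $F:\ZZ\to V$ a \emph{local primitive} of $\omega$ if, for each $z\in\ZZ$,
\[F(z')-F(z)=\int_z^{z'}\omega\qquad\text{for all $z'\in\ZZ$ close enough to $z$.}\]

\begin{proposition}\label{prop:unique}
The differential $\omega_f$ has at most one local primitive of type $f$.
\end{proposition}

\begin{proof}
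The difference $F$ of two such primitives is locally constant and of type $f$. Fix $z\in\ZZ$ and put
\[\phi(g)=\omega_p^{\ord_p\det g}\,F(gz),\qquad g\in\GL_2(\Q_p).\]
Then $\phi(\gamma g)=\gamma\phi(g)$ for $\gamma\in R^\times$. Let $\hat B^\times$ be the group of finite id\`eles of $B$ and $U^p=\prod_{\ell\ne p}R_\ell^\times$. We have $B^\times\cap\GL_2(\Q_p)U^p=R^\times$, and $\hat B^\times=B^\times\GL_2(\Q_p)U^p$ by strong approximation. So the rule $\phi(bgu)=b\phi(g)$ extends $\phi$ to a locally constant $B^\times$-equivariant function $\hat B^\times\to V$. Since $B^\times\backslash\hat B^\times$ is compact, $\phi$ is right invariant under an open subgroup.

Thus, after identifying $\C_p$ with $\C$, the function $\phi$ is a classical automorphic form of weight $k_0$ on $B^\times$, with trivial central character. For $\ell\nmid N$ and $g\in\GL_2(\Q_p)$ it satisfies
\[(T_\ell\phi)(g)=\ell^m\sum_i\delta_i\,\phi(\delta_i^{-1}g)=a_\ell\,\phi(g).\]
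By the Jacquet--Langlands correspondence \cite{JL} and strong multiplicity one, $\phi$ lies in the automorphic representation attached to $f$. As $f$ is new and $p$ divides $N$ exactly once, the restriction of this representation to $\GL_2(\Q_p)$ is a direct sum of copies of an unramified twist of the Steinberg representation
\[\mathrm{St}=\{\text{locally constant functions on }\PP^1(\Q_p)\}/\{\text{constants}\}.\]

Let $T\subset\GL_2(\Q_p)$ be the compact group which corresponds under $\lambda_z$ to multiplication by $\cO^\times$. Its elements have unit determinant, and they fix $z$ by \eqref{eq:lambda}. Hence $\phi$ is right $T$-invariant. On the other hand, $T$ acts transitively on $\PP^1(\Q_p)\simeq K_p^\times/\Q_p^\times$, because $K_p^\times=p^\Z\cO^\times$. The average over $T$ of any function on $\PP^1(\Q_p)$ is therefore constant, so $\mathrm{St}^T=0$. It follows that $\phi=0$, and $F(z)=\phi(1)=0$.
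\end{proof}

\section{The generalised Kuga--Sato motive}

This section only recalls known facts. Geometric objects are considered over $\hat\Q_p^\unr$, and de Rham cohomology groups are extended to $\C_p$ without change of notation.

\subsection{Definition}\label{sec:motive}
Let $\mathcal A\to X_M$ be the universal false elliptic curve, and let $\epsilon_{\mathcal A}$ be the projector of \cite[\S10.1]{IS} on its $m$-fold fibre power $\mathcal A^m$. It cuts out of the relative cohomology in degree $n$ a lisse sheaf $\mathbb L_n$ and a filtered bundle with connection $\VV$. On the cohomology of the fibres it is an orthogonal projector for Poincar\'e duality, and it commutes with false isogenies.

By \cite[\S5]{IS}, $\VV$ is the descent of the constant bundle $V\otimes\cO_{\HH_p}$ with connection $d$, and we may scale $\langle\,,\rangle$ so that it is the Poincar\'e pairing. The filtration satisfies
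\[\Fil^0\VV=\VV,\qquad\Fil^{n+1}\VV=0,\qquad\langle\Fil^n\VV,\Fil^1\VV\rangle=0,\]
and $\omega_f$ is a section of $\Fil^n\VV\otimes\Omega^1$. Let $V_0\subset H^n_\dR(A_0^m)$ be the fibre of $\VV$ at $A_0$. It has pure slope $m$ and trivial monodromy.

The motive of \cite{LP} is $\mathcal D=(\mathcal A^m\times A_0^m,\epsilon)$. Here $\epsilon$ is the product of $\epsilon_{\mathcal A}$, of its fibre at $A_0$ acting on the second factor, and of the average over the group $\GL_2(\Z/M\Z)$ which permutes level structures.

\subsection{The de Rham realisation}\label{sec:dR}
From now on $\Gamma'$ denotes a torsion-free group of norm one elements of $B$ which is commensurable with $\Gamma$. Put $Y=\Gamma'\backslash\HH_p$, and write again $\VV$ for the bundle on $Y$ defined by $V$. Let $\Omega(\Gamma')$ be the space of $\Gamma'$-invariant meromorphic $V$-valued differentials on $\HH_p$ whose poles lie in $\ZZ$. Such a differential is \emph{exact} if it is $dG$ for a meromorphic section $G$ of $\VV$ on $Y$. Modulo exact differentials, those without residues form $H^1_\dR(Y,\VV)$, and those regular outside the orbit of $z\in\ZZ$ form $H^1_\dR(Y-z,\VV)$.

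Each $\eta\in\Omega(\Gamma')$ has two periods in $H^1(\Gamma',V)$.
\begin{itemize}
\item The \emph{Schneider period} $\Sch(\eta)$ is the class of $\gamma\mapsto\sum_e\Res_e\eta$. Here $e$ runs over the edges of the Bruhat--Tits tree from a base vertex $o$ to $\gamma o$, and $\Res_e$ is the residue on the corresponding annulus. These annuli do not meet $\ZZ$.
\item The \emph{Coleman period} $\Col(\eta)$ is the class of $\gamma\mapsto\gamma G-G$, where $G$ is a Coleman primitive of $\eta$. This means that $dG=\eta$ and that, on every connected affinoid avoiding the poles, $G$ is a rigid function plus a finite sum $\sum v_i\log(z-b_i)$, with the $b_i$ outside the affinoid. On each such affinoid this determines $G$ up to a constant. The branch of $\log$ is the one used to define the filtration on $D_{\mathrm{st}}$.
\end{itemize}
We call $\eta$ \emph{period-free} if both periods vanish. Exact differentials are period-free. We shall use two facts.

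\begin{itemize}
\item[(A)] \emph{The map $(\Col,\Sch):H^1_\dR(Y,\VV)\to H^1(\Gamma',V)^2$ is bijective.}

\item[(B)] \emph{Let $\Gamma'=\Gamma_M$ and $z\in\ZZ$. The functor $D_{\mathrm{st}}$ takes the \'etale Gysin sequence of $(Y,z)$ with coefficients in $\mathbb L_n$ to}
\begin{equation}\label{eq:gysin}
0\longrightarrow H^1_\dR(Y,\VV)\longrightarrow H^1_\dR(Y-z,\VV)\xrightarrow{\ \Res_z\ }\VV_z[1]\longrightarrow0 .
\end{equation}
\emph{On the middle term the filtration is the Hodge filtration, the part of slope $m+1$ is the kernel of $\Col$, and the kernel of the monodromy is the kernel of $\Sch$.}
\end{itemize}

Fact (A) is de Shalit's theorem for arithmetic Schottky groups \cite{dS}; see also \cite[\S4]{IS}. It amounts to the bijectivity of the monodromy between the two slopes, which is needed to define $\AJ_p$. Fact (B) is the comparison theorem \cite[Theorems 5.9 and 5.13]{IS}, together with the definition of Frobenius and monodromy given in \cite{CI} and specialized to Mumford curves in \cite[\S4]{IS}.

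\section{$p$-adic Abel--Jacobi maps}\label{sec:AJ}

In this section we construct a local primitive $J_f$ of type $f$ from period-free differentials. We shall see in Section \ref{sec:cycles} that it is the Abel--Jacobi map.

\subsection{A residue pairing}
Let $\omega\in\Omega(\Gamma')$ be holomorphic. For $\eta\in\Omega(\Gamma')$ put
\[[\omega,\eta]=\sum_{z\in\Gamma'\backslash\ZZ}\Res_z\Bigl\langle\int_z\omega,\ \eta\Bigr\rangle .\]
If $\eta$ has no residues, this is the usual formula for the Poincar\'e pairing on $H^1_\dR(Y,\VV)$. In general, simple poles of $\eta$ contribute nothing, because $\int_z\omega$ vanishes at $z$. For $G$ meromorphic at $z$, integration by parts gives
\begin{equation}\label{eq:parts}
\Res_z\Bigl\langle\int_z\omega,\ dG\Bigr\rangle=-\Res_z\langle\omega,G\rangle .
\end{equation}
So $[\omega,\eta]=0$ for exact $\eta$, by the residue theorem on $Y$.

\begin{lemma}\label{lem:fil}
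The functional $[\omega_f,\cdot\,]$ vanishes on $\Fil^1H^1_\dR(Y-z,\VV)$, where $Y=\Gamma_M\backslash\HH_p$.
\end{lemma}

\begin{proof}
This subspace is the image of the first hypercohomology group of the complex $\Fil^1\VV\to\VV\otimes\Omega^1_Y(z)$. Cover $Y$ by $Y-z$ and an affine neighbourhood of $z$. A \v Cech cocycle for this cover gives a representative $\eta$, regular on $Y-z$, such that $\eta=\eta'+dG$ near $z$. Here $\eta'$ has at most a simple pole and $G$ is a meromorphic section of $\Fil^1\VV$. Since $\langle\omega_f,G\rangle=0$, the claim follows from \eqref{eq:parts}.
\end{proof}

\subsection{The Abel--Jacobi function}

\begin{lemma}\label{lem:J}
Let $\omega\in\Omega(\Gamma')$ be holomorphic. There is a unique $\Gamma'$-invariant function $J_\omega:\ZZ\to V$ such that
\begin{equation}\label{eq:J}
\sum_{z\in\Gamma'\backslash\ZZ}\langle J_\omega(z),\Res_z\eta\rangle=-[\omega,\eta]
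\qquad\text{for all period-free }\eta\in\Omega(\Gamma').
\end{equation}
It does not depend on $\Gamma'$, it is linear in $\omega$, and $J_{g\omega}=gJ_\omega$ for all $g\in B^\times$. In particular $J_f:=J_{\omega_f}$ is of type $f$.
\end{lemma}

\begin{proof}
As $n>0$ and $\Gamma'$ is Zariski dense in $\mathrm{SL}_2$, we have $V^{\Gamma'}=0$, and dually $H^2_\dR(Y,\VV)=0$. So for $z\in\ZZ$ and $v\in V$ the Gysin sequence provides a differential, regular on $Y-z$, with residue $v$ at $z$. By (A) it can be chosen period-free, and it is then unique up to an exact differential. Call it $\eta_{z,v}$. Condition \eqref{eq:J} forces
\[\langle J_\omega(z),v\rangle=-[\omega,\eta_{z,v}],\]
and this formula defines a $\Gamma'$-invariant function which is linear in $\omega$. If $\eta$ is period-free, then $\eta-\sum_z\eta_{z,\Res_z\eta}$ has neither residues nor periods, so it is exact by (A). This proves \eqref{eq:J}.

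Write $J_\omega^{\Gamma'}$ for the moment. Translation by $g\in B^\times$ respects residues, annular residues, Coleman primitives and $\langle\,,\rangle$. Hence
\[J^{g\Gamma'g^{-1}}_{g\omega}=gJ_\omega^{\Gamma'},\]
and it only remains to prove independence of the group. Let $\Gamma''\subset\Gamma'$ be normal of finite index. By the last formula, $J^{\Gamma''}_\omega$ is $\Gamma'$-invariant. A period-free $\eta\in\Omega(\Gamma')$ is also period-free for $\Gamma''$, and both sides of \eqref{eq:J} for $\Gamma''$ are $[\Gamma':\Gamma'']$ times the corresponding sums over $\Gamma'\backslash\ZZ$. By uniqueness, $J_\omega^{\Gamma''}=J_\omega^{\Gamma'}$. For an arbitrary subgroup of finite index pass to its normal core, and for two groups pass to their intersection.
\end{proof}

\begin{proposition}\label{prop:J}
The function $J_\omega$ is a local primitive of $\omega$.
\end{proposition}

\begin{proof}
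Fix $z\in\ZZ$. Let $D\subset\HH_p$ be an open disc centred at $z$, small enough to embed in $Y$ and to avoid the annuli attached to the edges of the tree. Let $D_0\subset D$ be a closed disc with the same centre and smaller radius. Then $D$ and $W=Y-D_0$ form an admissible cover of $Y$, and their intersection is an annulus $C$.

Let $z'\in D_0\cap\ZZ$ be different from $z$, and let $v\in V$. The function
\[l(\tau)=\log\frac{\tau-z'}{\tau-z}=-\sum_{i\ge1}\frac1i\Bigl(\frac{z'-z}{\tau-z}\Bigr)^i\]
is rigid analytic on $C$. For large $r$ the coherent cohomology group $H^1(Y,\VV(rz))$ vanishes. By GAGA and the Mayer--Vietoris sequence we can therefore write
\[v\,l=G-G'\quad\text{on }C,\]
where $G$ is a holomorphic section of $\VV$ on $W$, and $G'$ is meromorphic on $D$ with no pole outside $z$. The differentials $dG$ on $W$ and $v\,dl+dG'$ on $D$ glue to an element $\eta\in\Omega(\Gamma')$. Its residues on $Y$ are $v$ at $z'$ and $-v$ at $z$.

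This differential is period-free. Indeed, on $\HH_p-\Gamma'D_0$ it is the derivative of the $\Gamma'$-invariant rigid function $G$. That space contains the annuli of all edges, so $\Sch(\eta)=0$. It is also an increasing union of connected affinoids, so on it a Coleman primitive of $\eta$ differs from $G$ by a constant, and $\Col(\eta)=0$.

Put $P=\int_z\omega$, which converges on $D$. The simple poles of $v\,dl$ do not contribute to $[\omega,\eta]$, so \eqref{eq:J} gives
\begin{align*}
\langle J_\omega(z')-J_\omega(z),v\rangle
&=-\Res_z\langle P,dG'\rangle=-\Res_C\langle P,dG'\rangle\\
&=\Res_C\bigl(\langle P,v\rangle\,dl\bigr)-\Res_C\langle P,dG\rangle\\
&=\langle P(z'),v\rangle+\Res_C\langle\omega,G\rangle .
\end{align*}
The scalar differential $\langle\omega,G\rangle$ is holomorphic on the wide open space $W$, whose only end is $C$. Its residue on $C$ is zero by the residue theorem \cite[Proposition 4.3]{Col89}. Since $v$ is arbitrary, $J_\omega(z')-J_\omega(z)=P(z')$.
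\end{proof}

\section{Generalized Heegner cycles}\label{sec:cycles}

\subsection{Definition of the cycles}
Let $A$ be the fibre of $\mathcal A$ at a point of $X_M$ represented by $z_A\in\ZZ$, and let $Y=\Gamma_M\backslash\HH_p$ be the component containing this point. The choice of $z_A$ identifies $\epsilon_{\mathcal A}H^n_\dR(A^m)$ with $V$. For a false isogeny $\varphi:A_0\to A$, the graph of $\varphi^m$ is a cycle on the fibre $A^m\times A_0^m$ of $\mathcal A^m\times A_0^m$. Its image under $\epsilon$ is the \emph{generalized Heegner cycle} $\Delta_\varphi\in\mathrm{CH}^{n+1}(\mathcal D)$. It is null-homologous, since $H^2_\dR(Y,\VV)=0$.

The isogeny $\varphi^m$ induces maps $\varphi_*:V_0\to V$ and $\varphi^*:V\to V_0$. The second is also the push-forward by the dual isogeny, written $\varphi^\vee_*$ in \cite{LP}. Throughout, $\deg(\varphi)$ means the degree of $\varphi^m$. This is the normalization for which the relation
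\begin{equation}\label{eq:deg}
\varphi_*\varphi^*=\deg(\varphi)
\end{equation}
used in \cite{LP} holds.

\subsection{The image of $\Delta_\varphi$ under the $p$-adic Abel--Jacobi map}
We recall how $\AJ_p$ is defined on a cycle supported in a fibre; see \cite[Lemma 2.1 and \S7]{IS}. Tensor \eqref{eq:gysin}, for $z=z_A$, with $V_0$. The projection to $V\otimes V_0$ of the class of the graph of $\varphi^m$ has two distinguished lifts to $H^1_\dR(Y-z_A,\VV)\otimes V_0$: a lift $\eta^{\mathrm{hol}}$ in $\Fil^{n+1}$, and the unique lift $\eta^{\mathrm{frob}}$ of slope $n+1$ killed by the monodromy. Their difference lies in $H^1_\dR(Y,\VV)\otimes V_0$, and represents the extension class of the cycle modulo $\Fil^{n+1}$. For $u\in V_0$, the number $\AJ_p(\Delta_\varphi)(f\otimes u)$ is the Poincar\'e pairing of $\omega_f\otimes u$ with $\eta^{\mathrm{hol}}-\eta^{\mathrm{frob}}$.

Here we follow the sign conventions of \cite[\S3]{BDP} and take the pairing on $X_M$. The average over level structures does not affect the value, because $\omega_f$ comes from $X$.

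\begin{theorem}\label{thm:AJ}
For $u\in V_0$ we have $\AJ_p(\Delta_\varphi)(f\otimes u)=\langle J_f(z_A),\varphi_*u\rangle$. In particular, for $Q\in\mathcal P$,
\[\AJ_p(\Delta_\varphi)\bigl(f\otimes\varphi^*(Q^\vee)\bigr)=\deg(\varphi)\cdot J_f(z_A)(Q).\]
\end{theorem}

\begin{proof}
Pairing the factor $V_0$ with $u$ turns the two lifts into classes $\eta_u^{\mathrm{hol}}$ and $\eta_u^{\mathrm{frob}}$ in $H^1_\dR(Y-z_A,\VV)$, and
\[\AJ_p(\Delta_\varphi)(f\otimes u)=[\omega_f,\eta_u^{\mathrm{hol}}]-[\omega_f,\eta_u^{\mathrm{frob}}].\]
Since $\Fil^{n+1}V_0=0$, the class $\eta_u^{\mathrm{hol}}$ lies in $\Fil^1$, so the first term vanishes by Lemma \ref{lem:fil}. Since $V_0$ has slope $m$ and trivial monodromy, $\eta_u^{\mathrm{frob}}$ is period-free by (B). Its residue is $\varphi_*u$, because the graph of a morphism, viewed as a correspondence, acts by push-forward. The first formula now follows from \eqref{eq:J}, and the second from \eqref{eq:deg}.
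\end{proof}

\section{Anticyclotomic $p$-adic $L$-functions}

For $u\in K_p^\times=p^\Z\times\mu_{p^2-1}\times(1+p\cO)$, let $\langle u\rangle$ be its last component. Weights near $k_0$ are written $k=k_0+t$, with $t$ in a small neighbourhood of $0$ in $\Z_p$.

\subsection{Measure valued modular forms}\label{sec:measures}
For a lattice $L=g\Z_p^2$ put $L'=L-pL$, $\nu(L)=\ord_p\det g$ and $|L|=p^{\nu(L)}$. Let $\Phi$ be the Hecke eigenfamily on $B^\times$ through $f$. It amounts to a collection of distributions $\mu_L$ on the sets $L'$, depending analytically on the weight. A \emph{test family} on $L'$ is a function $\xi_t(x,y)$, locally analytic in $(t,x,y)$, such that
\[\xi_t(ux,uy)=u^n\langle u\rangle^t\,\xi_t(x,y)\qquad\text{for }u\in\Z_p^\times.\]
One can integrate $\xi_t$ against $\mu_L$ in weight $k_0+t$, and the result is analytic near $t=0$. If $\xi_0=0$, then $\xi_t/t$ is again a test family, and therefore
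\begin{equation}\label{eq:leibniz}
\ddt\int_{L'}\xi_t\,d\mu_L=\int_{L'}\frac{\partial\xi_t}{\partial t}\Big|_{t=0}\,d\mu_L\qquad(\xi_0=0),
\end{equation}
the last integral being taken in weight $k_0$.

We use the following properties, for which see \cite[Proposition 3.5, Theorem 3.7 and Proposition 3.8]{Sev} and \cite[\S2]{BD}. They say that $\Phi$ is automorphic, is an eigenfamily, and specializes to $f$.
\begin{itemize}
\item[(i)] $\gamma_*\mu_{\gamma^{-1}L}=\mu_L$ for $\gamma\in R^\times$.
\item[(ii)] $\sum_i(\delta_i)_*\mu_{\delta_i^{-1}L}=a_\ell(k)\mu_L$ for $\ell\nmid N$, where $a_\ell(k)$ is analytic and $a_\ell(k_0)=a_\ell$.
\item[(iii)] If $\xi$ is locally analytic and homogeneous of degree $n$ on $\Q_p^2-\{0\}$, then in weight $k_0$
\[\int_{L'}\xi\,d\mu_L=a_p^{\nu(L)}\int_{\PP^1(\Q_p)}\xi(x,1)\,d\mu_f(x).\]
\end{itemize}
Property (iii) includes the normalization of $f$ relative to $\Phi$. In it, $\mu_f$ is Teitelbaum's boundary distribution \cite{Tei}, which satisfies
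\begin{equation}\label{eq:poisson}
\int_{\PP^1(\Q_p)}Q(x,1)\,d\mu_f(x)=0\quad(Q\in\mathcal P),
\qquad
f(z)=\int_{\PP^1(\Q_p)}\frac{d\mu_f(x)}{z-x}.
\end{equation}

\subsection{Semidefinite integrals and generalized Heegner cycles}

\begin{definition}[cf.\ \cite{BD,Sev}]\label{def:I}
Let $z\in\ZZ$, and let $L$ be a lattice homothetic to $\lambda_z^{-1}(\cO)$. The \emph{semidefinite integral} $I_f(z)\in V$ is given by
\[I_f(z)(Q)=a_p^{-\nu(L)}\,\ddt\int_{L'}Q\,\langle\lambda_z\rangle^t\,d\mu_L .\]
\end{definition}

By (iii) and \eqref{eq:poisson}, the integral vanishes at $t=0$. So multiplying it by an analytic function $c(t)$ multiplies its derivative by $c(0)$. We use this remark freely.

\begin{proposition}\label{prop:I}
The function $I_f$ is independent of the choice of $L$, and it is a local primitive of $\omega_f$ of type $f$.
\end{proposition}

\begin{proof}
Write $I_f(z,L)$ for the moment, and let $g\in\GL_2(\Q_p)$. By \eqref{eq:lambda}, $\lambda_z\circ g$ is a constant multiple of $\lambda_{g^{-1}z}$. Changing variables, we obtain
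\[
a_p^{-\nu(L)}\ddt\int_{L'}Q\,\langle\lambda_z\rangle^t\,d(g_*\mu_{g^{-1}L})
=\frac{\det(g)^m}{a_p^{\ord_p\det g}}\;I_f(g^{-1}z,g^{-1}L)(Q|g).
\]
For $g\in R^\times$ the left side is $I_f(z,L)(Q)$ by (i), and the fraction equals $\omega_p^{\ord_p\det g}$. The case $g=p$ proves independence of $L$, and the general case gives the first condition for type $f$. Summing over $g=\delta_i$ and using (ii) gives $a_\ell I_f=\ell^m\sum_i\delta_iI_f$, which is the second.

Next suppose that $\lambda_{z'}^{-1}(\cO)=\lambda_z^{-1}(\cO)$, as is the case for $z'$ close to $z$. Applying \eqref{eq:leibniz} and (iii) to $\xi_t=Q\cdot(\langle\lambda_{z'}\rangle^t-\langle\lambda_z\rangle^t)$, we find
\begin{equation}\label{eq:difference}
I_f(z')(Q)-I_f(z)(Q)=\int_{\PP^1(\Q_p)}Q(x,1)\log\Bigl\langle\frac{x-z'}{x-z}\Bigr\rangle\,d\mu_f(x).
\end{equation}
For $z'$ close to $z$ the logarithm is $-\sum_{i\geq1}(z'-z)^i/\bigl(i(x-z)^i\bigr)$. This series converges uniformly on a fixed rigid neighbourhood of $\PP^1(\Q_p)$, so it can be integrated term by term. Thus \eqref{eq:difference} is a power series in $z'-z$ without constant term, whose derivative is
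\[\int_{\PP^1(\Q_p)}\frac{Q(x,1)}{z'-x}\,d\mu_f(x)=Q(z',1)f(z').\]
The equality follows from \eqref{eq:poisson}, as $(Q(x,1)-Q(z',1))/(z'-x)$ is a polynomial in $x$ of degree less than $n$. Hence $I_f(z')-I_f(z)=\int_z^{z'}\omega_f$.
\end{proof}

\begin{theorem}\label{thm:IJ}
We have $I_f=J_f$ on $\ZZ$.
\end{theorem}

\begin{proof}
Both functions are local primitives of $\omega_f$ of type $f$, by Lemma \ref{lem:J} and Propositions \ref{prop:J} and \ref{prop:I}. Apply Proposition \ref{prop:unique}.
\end{proof}

\subsection{Heegner points and false isogenies}\label{sec:heegner}
Let $\Psi:K\to B$ be an optimal embedding, that is, $\Psi^{-1}(R)=\cO_K[1/p]$. Its fixed points $z=z_\Psi$ and $\bar z$ lie in $\ZZ$ and are conjugate over $\Q_p$. The quadratic form attached to $\Psi$ is $P_\Psi=A_\Psi\lambda_z\lambda_{\bar z}$, where $A_\Psi\ne0$ is the lower left entry of $\Psi(\sqrt{\operatorname{disc}K})$. The lattice $L_\Psi$ attached to $\Psi$ is homothetic to $\lambda_z^{-1}(\cO)=\lambda_{\bar z}^{-1}(\cO)$. As in \cite[\S6.4]{LP}, we normalize the pair $(\Psi,L_\Psi)$ by the action of $R^\times$ so that $|L_\Psi|=1$.

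The point $z$ represents a Heegner point of $X$, with false elliptic curve $A$. The conjugate $\bar A$ of $A$ over $\Q_p$ is represented by $w_p^{-1}\bar z$, because the uniformization twists conjugation by the Atkin--Lehner involution \cite[Theorems 4.7 and 5.3]{BD-CD}. We take $z_A=z$ and $z_{\bar A}=w_p^{-1}\bar z$, with any level $M$ structures.

Let $\varphi:A_0\to A$ and $\bar\varphi:A_0\to\bar A$ be any false isogenies. They exist, since the three surfaces are isogenous to the square of one elliptic curve with CM by $K$, and two embeddings of a quaternion algebra over $\Q$ in $\M_2(K)$ are conjugate. For an integer $j$ with $|j|\le m$ put
\[
Q_\Psi^{(j)}=\lambda_z^{m+j}\lambda_{\bar z}^{m-j},\qquad
v_\varphi^{(j)}=\varphi^*\bigl((Q_\Psi^{(j)})^\vee\bigr),\qquad
\bar v_\varphi^{(j)}=\frac{\deg(\varphi)}{\deg(\bar\varphi)}\,\bar\varphi^*\bigl((Q_\Psi^{(j)}|w_p)^\vee\bigr).
\]
In \cite{LP} the two isogenies are given the same degree, and these are then the vectors used there. Theorems \ref{thm:AJ} and \ref{thm:IJ} give
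\begin{equation}\label{eq:values}
\begin{aligned}
\AJ_p(\Delta_\varphi)(f\otimes v_\varphi^{(j)})&=\deg(\varphi)\,I_f(z)(Q_\Psi^{(j)}),\\
\AJ_p(\Delta_{\bar\varphi})(f\otimes\bar v_\varphi^{(j)})
&=\deg(\varphi)\,I_f(w_p^{-1}\bar z)(Q_\Psi^{(j)}|w_p)
=\omega_p\deg(\varphi)\,I_f(\bar z)(Q_\Psi^{(j)}),
\end{aligned}
\end{equation}
where the last equality is the relation $w_pI_f=\omega_pI_f$.

\subsection{Two variable anticyclotomic $p$-adic $L$-functions}
The partial $p$-adic $L$-function of $\Psi$ is
\[
\LL_p(\Phi/K,\Psi,k,s)=\frac{\langle A_\Psi\rangle^{(k-k_0)/2}}{|L_\Psi|^m}
\int_{L_\Psi'}P_\Psi^m\,\langle\lambda_z\rangle^{s-k_0/2}\langle\lambda_{\bar z}\rangle^{k-s-k_0/2}\,d\mu_{L_\Psi}.
\]
Let $H$ be the Hilbert class field of $K$, and $\chi$ a character of $\Gal(H/K)=\{\sigma_1,\dots,\sigma_h\}$. Fix an optimal embedding $\Psi_0$, and let $\Psi_i$ represent its translate by $\sigma_i^{-1}$ under Shimura reciprocity. Normalize each $\Psi_i$, and choose $\varphi_i$ and $\bar\varphi_i$, as in \S\ref{sec:heegner}. Put
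\[\LL_p^{(j)}(\Phi/K,k,\chi)=\sum_{i=1}^h\chi(\sigma_i)\,\LL_p(\Phi/K,\Psi_i,k,k/2+j).\]

\begin{theorem}\label{thm:main}
Let $j$ be a multiple of $p+1$ with $|j|<k_0/2$. Then $\LL_p^{(j)}(\Phi/K,k_0,\chi)=0$, and the derivative of $\LL_p^{(j)}(\Phi/K,k,\chi)$ at $k=k_0$ equals
\[
\sum_{i=1}^h\frac{A_{\Psi_i}^m\,\chi(\sigma_i)}{2\deg(\varphi_i)}
\Bigl(\AJ_p(\Delta_{\varphi_i})(f\otimes v_{\varphi_i}^{(j)})
+\omega_p\AJ_p(\Delta_{\bar\varphi_i})(f\otimes\bar v_{\varphi_i}^{(j)})\Bigr).
\]
\end{theorem}

\begin{proof}
We treat one embedding $\Psi=\Psi_i$ at a time, and write $L=L_\Psi$ and $Q=Q_\Psi^{(j)}$. The values of $\lambda_z/\lambda_{\bar z}$ on $L'$ have norm $1$, so their components in $\mu_{p^2-1}$ have order dividing $p+1$. Hence $\langle\lambda_z/\lambda_{\bar z}\rangle^j=(\lambda_z/\lambda_{\bar z})^j$, and
\[
\LL_p(\Phi/K,\Psi,k,k/2+j)=\langle A_\Psi\rangle^{t/2}A_\Psi^m
\int_{L'}Q\,\langle\lambda_z\rangle^{t/2}\langle\lambda_{\bar z}\rangle^{t/2}\,d\mu_L .
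\]
The integral vanishes at $t=0$, by (iii) and \eqref{eq:poisson}. The test family
\[Q\cdot\bigl(\langle\lambda_z\rangle^{t/2}-\langle\lambda_{\bar z}\rangle^{t/2}\bigr)^2\]
vanishes to second order at $t=0$, so by \eqref{eq:leibniz} its integral has derivative zero there. Expanding the square, we get
\[
\frac{d}{dk}\LL_p(\Phi/K,\Psi,k,k/2+j)\Big|_{k=k_0}
=\frac{A_\Psi^m}{2}\bigl(I_f(z)(Q)+I_f(\bar z)(Q)\bigr).
\]
Now substitute \eqref{eq:values}, multiply by $\chi(\sigma_i)$ and sum over $i$.
\end{proof}

Theorem \ref{thm:intro} is the case $h=1$, with $c_\varphi=A_\Psi^m/(2\deg(\varphi))$.

\begin{remark}
In \cite{LP,Sev} the powers $\langle u\rangle^t$ are defined with a branch of the logarithm depending on $f$. The valuations of $\lambda_z$ and $\lambda_{\bar z}$ are equal and constant on $L_\Psi'$, so a change of branch multiplies $\LL_p(\Phi/K,\Psi,k,k/2+j)$ by an analytic function with value $1$ at $k_0$. This has no effect on Theorem \ref{thm:main}.
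\end{remark}

\subsection{One variable anticyclotomic $p$-adic $L$-functions}
The second formula of Longo and Pati \cite[Theorem 1.2]{LP} follows as well. Written as an integral over $\PP^1(\Q_p)$, the partial $p$-adic $L$-function of \cite[\S2.4]{BDIS} with base point $\infty$ is
\[
L_p(f/K,\Psi,\infty,s)=\int_{\PP^1(\Q_p)}P_\Psi(x,1)^m\Bigl\langle\frac{x-z}{x-\bar z}\Bigr\rangle^{s-k_0/2}d\mu_f(x).
\]
For $j$ as in Theorem \ref{thm:main}, the integrand at $s=k_0/2+j$ is the polynomial $A_\Psi^mQ_\Psi^{(j)}(x,1)$, so the function vanishes there. By \eqref{eq:difference}, its derivative at that point is $A_\Psi^m\bigl(I_f(z)-I_f(\bar z)\bigr)(Q_\Psi^{(j)})$. Then \eqref{eq:values} gives
\[
L_p'(f/K,\Psi,\infty,k_0/2+j)=\frac{A_\Psi^m}{\deg(\varphi)}
\Bigl(\AJ_p(\Delta_\varphi)(f\otimes v_\varphi^{(j)})-\omega_p\AJ_p(\Delta_{\bar\varphi})(f\otimes\bar v_\varphi^{(j)})\Bigr).
\]

\end{document}
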